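\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bf Khronon inflation beyond perturbation theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\vspace{0.3cm}
\noindent{\small{\bf Abstract}\\
In khronon inflation a symmetry fixes all the correlation functions of $\zeta$ in terms of the amplitude of the spectrum and the speed of sound $c_s$, but they have been computed only up to four points. At leading order for small $c_s$, we resum the tree diagrams with any number of legs for the curvature perturbation accumulated over many e-folds. The exponent of its probability distribution is given by one ordinary differential equation. We prove that the corresponding saddle point attains the global minimum of the Euclidean action per e-fold, for any amplitude and with no symmetry assumed for the competing configurations. The exponent grows as $c_s\zeta^{3/2}$ for peaks and as $|\zeta|^{5/2}/c_s$ for voids. We give both coefficients in closed form, with explicit error bounds.}
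\vspace{0.3cm}\hrule

\section{Introduction}

The effective theory of inflation admits new operators at each order in perturbations, so that the first few correlators usually say little about large fluctuations. The model of Creminelli, Nore\~na, Pe\~na and Simonovi\'c \cite{CNPS} is an exception. It is invariant under time reparametrizations, $t\to\tilde t(t)$, like the khronon theory of \cite{BPS}. At lowest order in derivatives, all its $n$-point functions are then determined by the dimensionless power spectrum $\Delta_\zeta^2$ and by $c_s$. Ref.~\cite{CNPS} computed the 3-point function and the leading part of the 4-point function for $c_s\ll1$. The squeezed limit was studied further in \cite{CPSST}.

Here we go to all orders in $\zeta$. Let $\delta\zeta$ be the difference between $\zeta$ smoothed on a scale $R$ and $\zeta$ smoothed on the scale $e^NR$. For large $N$ we find
\be\label{main}
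{\rm Prob}(\delta\zeta)\sim\exp\Big[-\frac{N}{g^2}\,I(\xi)\Big],\qquad
\xi\equiv\frac{\delta\zeta}{Nc_s^2},\qquad g^2\equiv\frac{4\pi^2\Delta_\zeta^2}{c_s^4}.
\ee
The result has three parts.
\begin{enumerate}
\item The rate function $I$ has no free parameter. It is convex and analytic on the whole real line, and it is determined by the ordinary differential equation \eqref{ode}.
\item For every $\xi$, $I(\xi)$ is the global minimum of the action per e-fold as $N\to\infty$. The minimum is taken over all late-time profiles and all histories, whether spherical and scale invariant or not. The precise statement is eq.~\eqref{theorem}.
\item The tails are asymmetric and not analytic in $1/c_s^2$:
\be\label{tails}
-\ln{\rm Prob}\simeq
\begin{cases}
\dfrac{\sqrt2\,c_s}{\Delta_\zeta^2\,N^{1/2}}\;\delta\zeta^{3/2}, & \xi\gg1,\\[3mm]
\dfrac{6}{5\pi\,c_s\,\Delta_\zeta^2\,N^{3/2}}\,\Big(\dfrac{2|\delta\zeta|}{3}\Big)^{5/2}, & -\xi\gg1 .
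\end{cases}
\ee
\end{enumerate}

The semiclassical approach to rare fluctuations is due to Celoria, Creminelli, Tambalo and Yingcharoenrat \cite{CCTY}. For a $\dot\zeta^4$ interaction they found a $\zeta^{3/2}$ tail, from numerical solutions and a scaling argument. Resonant models were treated in \cite{CRTY}. Cohen, Green and Premkumar \cite{CGP1,CGP2} described the accumulated $\zeta$ as a random walk, computed its third cumulant, and argued that its large deviations are governed by a new saddle point (see also \cite{GGP}). We find this saddle point for the khronon and prove that nothing else has smaller action. The exponents $3/2$ and $5/2$ are also those of the one-dimensional Kardar--Parisi--Zhang (KPZ) equation \cite{KK,MKV}. The non-linearity is of the same type, but our functional is different.

Our physical assumptions are the decoupling limit and small-$c_s$ limit of \cite{CNPS}, and the semiclassical rule of \cite{CCTY}: for $g\to0$ the wavefunction is the exponential of minus the Euclidean action, which we evaluate at its minimum. These assumptions define a variational problem, and our statements about that problem are proved.

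We derive the action in Section \ref{sec:action} and its saddle point in Section \ref{sec:saddle}. Section \ref{sec:rate} proves global minimality, Section \ref{sec:tails} evaluates the tails, and Section \ref{sec:concl} concludes. Two Appendices contain the analysis of the differential equation and an estimate on smoothing.

\section{Derivation of the Euclidean action}\label{sec:action}

In the decoupling limit the metric is de Sitter, $\dd s^2=a^2(-\dd\eta^2+\dd\bx^2)$ with $a=-1/(H\eta)$. The dynamical object is a foliation, with mean curvature $K$ and normal acceleration $a_\mu$. The action of \cite{CNPS} is
\be
S=\frac12\int\dd^4x\sqrt{-g}\,\big[M_\alpha^2\,a_\mu a^\mu-M_\lambda^2(K-3H)^2\big],
\ee
and it gives $c_s=M_\lambda/M_\alpha$ and $\Delta_\zeta^2=H^2/(4\pi^2M_\alpha M_\lambda)$.

Write the leaf with label $\bar\eta$ as $\eta=T(\bar\eta,\bx)=\bar\eta\,e^{-\zeta(\bar\eta,\bx)}$. Its induced metric is $a^2(\delta_{ij}-\partial_iT\partial_jT)$, so $\zeta$ becomes the curvature perturbation as $\bar\eta\to0$. With $\gamma=(1-|\nabla T|^2)^{-1/2}$, the lapse is $a\gamma\,\partial_{\bar\eta}T$. The acceleration is the spatial gradient of its logarithm, and $K=3H\gamma+a^{-1}\nabla\cdot(\gamma\nabla T)$. The Bunch--Davies state is selected by the rotation $\bar\eta=iz$, $T=iZ$, with $z>0$. This gives $iS=-S_E$, where
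\begin{multline}\label{SE}
S_E=\frac1{2H^2}\int\dd z\,\dd^3x\,\frac{\partial_zZ}{Z^2}\Big\{M_\alpha^2\big[|\nabla\ell|^2-\gamma^2(\nabla Z\cdot\nabla\ell)^2\big]\\
+M_\lambda^2\Big[\nabla\cdot(\gamma\nabla Z)+\frac{3(\gamma-1)}{Z}\Big]^2\Big\}.
\end{multline}
Here $\gamma=(1+|\nabla Z|^2)^{-1/2}$ and $\ell=\ln(\gamma\,\partial_zZ/Z)$. Since $\gamma|\nabla Z|<1$, this action is real and non-negative for any $c_s$.

Now set $\zeta=c_s^2u$ and $z=s/c_s$, and expand in $c_s$ at fixed $u$. One has $\nabla\ell=-c_s^2\,s\nabla w+O(c_s^4)$, with $w$ defined below, and the second square bracket equals $-c_s\,s\nabla^2u+O(c_s^3)$. Therefore $2S_E=g^{-2}(E+O(c_s^2))$, with
\be\label{E}
E[u]=\int_0^\infty\!\dd s\int\dd^3x\,\big[|\nabla w|^2+(\nabla^2u)^2\big],\qquad
w\equiv\partial_su+\frac s2|\nabla u|^2 .
\ee
The combination $w$ is familiar from the slow-motion limit of khronon theories \cite{Flanagan}. Tree diagrams of $E$ give $\langle u^n\rangle\propto g^{2(n-1)}$. Thus $E$ generates the leading term, $\Delta_\zeta^{2(n-1)}c_s^{-2(n-2)}$, of every connected $n$-point function of $\zeta$.

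As a check, the free solution is $u_\bk(s)=u_\bk e^{-ks}$. On it the cubic term $-\int s\,\nabla^2\partial_su\,|\nabla u|^2$ gives the vertex $k_1^3\,\bk_2\cdot\bk_3/k_t^2$, with $k_t=k_1+k_2+k_3$. The resulting bispectrum is
\be\label{bisp}
F_\zeta=-\frac{(2\pi^2\Delta_\zeta^2)^2}{c_s^2\,(k_1k_2k_3)^3}\Big[\frac{k_1^3\,\bk_2\cdot\bk_3}{k_t^2}+\text{2 cyclic}\Big],
\ee
which is the $1/c_s^2$ term found in \cite{CNPS}.

To define the observable, take a smooth radial window $\omega\ge0$ supported in the unit ball, with $\int\omega=1$ and $\omega(0)>0$. Write $\omega_R(\bx)=R^{-3}\omega(\bx/R)$. Since $E$ is invariant under $(s,\bx)\to\lambda(s,\bx)$, we can set the short scale to one, so that
\be
\frac{\delta\zeta}{c_s^2}=X_N[u]\equiv\int\dd^3x\,(\omega_1-\omega_{e^N})\,u(0,\bx).
\ee
For $g\to0$ the probability of $X_N=N\xi$ is $\exp[-NI_N(\xi)/g^2]$, up to a prefactor, where
\be\label{IN}
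I_N(\xi)=\frac1N\inf\big\{E[u]\;:\;X_N[u]=N\xi\big\}.
\ee
The infimum is over smooth functions of compact support on the closed half-space $s\ge0$, which enforces the decay at early times. The profile $u(0,\bx)$ is free apart from the constraint. Notice that $E$ is not convex, so solving the equations of motion is not enough to determine \eqref{IN}.

\section{The saddle point}\label{sec:saddle}

Introduce $\tau=\ln s$, $\by=\bx/s$ and $U(\tau,\by)=u(s,\bx)$. From now on $y=|\by|$, and gradients and unmarked integrals refer to $\by$ unless stated otherwise. We define
\be\label{VW}
\bV=\nabla U,\qquad W=sw=\partial_\tau U+\tfrac12V^2-\by\cdot\bV .
\ee
Using $\int(\nabla^2U)^2=\int|\nabla\bV|^2$, the action becomes
\be
E=\int\dd\tau\,D(\tau),\qquad D=\int\big(|\nabla W|^2+|\nabla\bV|^2\big).
\ee

Consider a spherical history that changes only by a constant under dilations, $U=-\xi\tau+U_0(y)$. Write
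\be
\bV_0=(y-p(y))\,\hat\by,\qquad W_0=\tfrac12(p^2-y^2)-\xi .
\ee
Stationarity of $D$ requires
\be\label{EL}
\nabla^2\bV_0=m\,(\by-\bV_0),\qquad m\equiv\nabla^2W_0 .
\ee
In terms of $p$, and with regularity at the origin, this reads
\be\label{ode}
(1+p^2)\Big(p''+\frac2yp'\Big)+p\,p'^2=\Big(3+\frac2{y^2}\Big)p,\qquad p=\kappa y+O(y^3).
\ee
Appendix \ref{app:ode} establishes the following properties.
\begin{enumerate}
\item[(a)] For each real $\xi$ there is exactly one $\kappa>0$ for which $W_0\to0$ at infinity. The function $W_0$ is analytic in $1/y$ at infinity, and $m=O(y^{-4})$. The solution depends analytically on $\xi$, including at $y=\infty$, and so does $\mu\equiv\int m$.
\item[(b)] If $\xi\le0$, then $m\le0$.
\item[(c)] If $\xi>0$, then $m$ is a decreasing function of $y$, and $0<m<2/y^2$.
\end{enumerate}
The late-time profile of this solution is $u=-\xi\ln|\bx|+{\rm const}$. We define $I$ as its action per e-fold,
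\be\label{Idef}
I(\xi)=\int\big(|\nabla W_0|^2+|\nabla\bV_0|^2\big).
\ee

Two inequalities will be used repeatedly. In both, the fields have square-integrable gradients and vanish at infinity, in the sense that they belong to $L^6$. First, for any density $\rho$, completing the square gives
\be\label{Wineq}
\int\big(|\nabla W|^2+2\rho W\big)\ge-\|\rho\|^2,\qquad
\|\rho\|^2\equiv\iint\frac{\rho(\by)\rho(\by')}{4\pi|\by-\by'|}.
\ee
For $\rho=m$ we have $\|m\|^2=\int|\nabla W_0|^2=-\int mW_0$, and the two sides differ by $\int|\nabla(W-W_0)|^2$.

Second, consider the quadratic functional
\be
F[\bV]=\int\big[|\nabla\bV|^2-m\,(V^2-2\,\by\cdot\bV)\big].
\ee
By \eqref{EL} it is stationary at $\bV_0$. With $\boldsymbol\Phi=\bV-\bV_0$, and using $V_0^2-2\by\cdot\bV_0=2(W_0+\xi)$, we get
\be\label{Fid}
F[\bV]=I-2\mu\xi+\|m\|^2+\int\big(|\nabla\boldsymbol\Phi|^2-m\Phi^2\big).
\ee
The last integral is non-negative if $m\le0$. A radial field has $|\nabla\boldsymbol\Phi|^2=\Phi'^2+2\Phi^2/y^2$, so by (c) it is also non-negative for radial fields. Hence
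\be\label{Vineq}
F[\bV]\ge I-2\mu\xi+\|m\|^2\qquad\text{if $\xi\le0$, or if $\bV$ is radial.}
\ee

Take now any radial $\bV$ with $W=\frac12V^2-\by\cdot\bV-\xi'$. Then
\be\label{support}
D=\int\big(|\nabla W|^2+2mW\big)+F[\bV]+2\mu\xi'\;\ge\; I(\xi)+2\mu(\xi)\,(\xi'-\xi).
\ee
For $\xi'=\xi$, this says that any radial trial function bounds $I(\xi)$ from above. Applied to the solution with slope $\xi'$, it shows that $I$ is convex and that $I'=2\mu$. In particular $I$ is analytic.

\section{The rate function}\label{sec:rate}

We now prove that for every fixed real $\xi$ and all large $N$,
\be\label{theorem}
\boxed{\;I(\xi)-C\,N^{-1/6}\;\le\; I_N(\xi)\;\le\; I(\xi)+C\,N^{-1}\;}
\ee
Here and below, constants may depend on $\xi$ and on the window, but not on $N$ or $u$.

For the upper bound we cut off the saddle point. Let $\varrho=(s^2+\bx^2)^{1/2}$. By (a), $V_0=-\xi/y+O(y^{-2})$ is analytic in $1/y$. The saddle point therefore has the form $u_0=-\xi\ln\varrho+\psi$, where $\psi$ is a smooth function of the direction on the closed hemisphere. Let $\theta$ be smooth, equal to 1 on $[0,N]$ and to 0 outside $[-1,N+1]$, with edges whose shape does not depend on $N$. Take
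\be
u=\xi\int_{\ln\varrho}^\infty\theta(t)\,\dd t+\theta(\ln\varrho)\,\psi .
\ee
In the shell $1<\varrho<e^N$ this is $u_0$ plus a constant, and the action of the shell is $NI(\xi)$. By dilation invariance each edge contributes $O(1)$. Moreover $X_N=N\xi+O(1)$. We remove this last $O(1)$ by adding a bounded multiple of a fixed bump supported in $\varrho<1/e$, where $u$ is constant. This costs a further $O(1)$, and the upper bound follows.

For the lower bound, take any $u$ with $X_N=N\xi$. We may assume $E\le NI(\xi)$, since otherwise there is nothing to prove. The Sobolev and Morrey inequalities in three dimensions give
\be\label{morrey}
|U(\tau,\by)-U(\tau,0)|\le C\sqrt{y\,D(\tau)} .
\ee
Appendix \ref{app:window} shows that there are two times with $\tau_2-\tau_1=N+O(1)$ such that
\be\label{ends}
D(\tau_1),\,D(\tau_2)\le E,\qquad U(\tau_1,0)-U(\tau_2,0)=N\xi+O(N^{2/3}).
\ee
It is enough to find a locally Lipschitz function $\G(\tau)$ that satisfies
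\begin{align}
\int_{\tau_1}^{\tau_2}\dd\tau\,\big(D+2\,\partial_\tau\G\big)&\ge(I-2\mu\xi)N-O(N^{5/6}),\label{goal1}\\
\G(\tau_1)-\G(\tau_2)&\ge\mu N\xi-O(N^{5/6}),\label{goal2}
\end{align}
because together these imply $E\ge NI-O(N^{5/6})$.

For $\xi\le0$ we take $\G=\int mU$. By \eqref{VW}, \eqref{Wineq} and \eqref{Vineq},
\be
D+2\,\partial_\tau\G=\int\big(|\nabla W|^2+2mW\big)+F[\bV]\ge I-2\mu\xi ,
\ee
which gives \eqref{goal1}. By \eqref{morrey}, $\G=\mu U(\tau,0)+O(\sqrt D)$, and \eqref{goal2} follows from \eqref{ends}.

For $\xi>0$ this choice is not sufficient, since $m<2/y^2$ does not control non-radial fields. The same obstruction affects the analogous argument for Ginzburg--Landau vortices in three dimensions \cite{INN}. We avoid it by letting the weight follow the level sets of $U$. The method is the symmetrization of Talenti \cite{Talenti}, used for evolution equations in \cite{Bandle}.

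We need two standard rearrangement inequalities (Theorems 3.4 and 3.7 of \cite{LL}). The Hardy--Littlewood inequality says that the integral of a product of two non-negative functions does not decrease when both are replaced by their radially decreasing rearrangements. The Riesz inequality implies that $\|\rho\|^2$ does not decrease when $\rho\ge0$ is replaced by its radially decreasing rearrangement.

To keep the weight from moving to a distant peak, we subtract a barrier:
\be
\tilde U=U-B,\qquad B=b(\tau)\,y^{3/4},\qquad b(\tau)=N^{1/3}e^{3(\tau-\tau_2)/4}.
\ee
The barrier is static in the original coordinates, $\partial_\tau B=\by\cdot\nabla B$, so
\be\label{evol}
\partial_\tau\tilde U=W-\tfrac12V^2+\by\cdot\nabla\tilde U .
\ee
The superlevel sets of $\tilde U$ are bounded. Let $U^*(r)$ be the radially decreasing function whose superlevel sets have the same volumes. It is locally absolutely continuous, because $\nabla\tilde U$ is locally square integrable. Choose nested sets $A_r$, of volume $4\pi r^3/3$, with $\{\tilde U>U^*(r)\}\subset A_r\subset\{\tilde U\ge U^*(r)\}$. Define
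\be\label{mtilde}
\tilde m=\int_0^\infty\dd r\,\big(-m'(r)\big)\,\mathbf 1_{A_r},\qquad \G=\int\tilde m\,\tilde U=\int m\,U^* .
\ee
By (c), $\tilde m$ is a rearrangement of $m$. Among all rearrangements it maximizes the integral against $\tilde U$, because $A_r$ does so among sets of its volume.

Since $U$ and $\G$ are locally bounded in $\tau$, so is $\int\tilde m\,y^{3/4}$. It follows that the maximum $\G$ is locally Lipschitz in $\tau$. Wherever it is differentiable, its derivative can be taken with the maximizer held fixed. Therefore, for almost every $\tau$,
\be\label{dG}
D+2\,\partial_\tau\G=\int\big(|\nabla W|^2+2\tilde mW\big)+\int|\nabla\bV|^2-\int\tilde m\,V^2+2\int\tilde m\;\by\cdot\nabla\tilde U .
\ee
By \eqref{Wineq} and the Riesz inequality, the first integral is at least $-\|\tilde m\|^2\ge-\|m\|^2$.

We compare the other three integrals with those of a radial field. Let $f$ be the radially decreasing rearrangement of $|\nabla^2U|$, and set
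\be
\nu(r)=\frac1{4\pi r^2}\int_{y<r}f,\qquad \tilde\nu(r)=\nu(r)+B'(r).
\ee
The field $\nu\hat\by$ is a gradient with divergence $f$. Using (c) in the last step,
\be\label{nu}
\int|\nabla\bV|^2=\int f^2=\int|\nabla(\nu\hat\by)|^2\ge\int m\,\nu^2 .
\ee

The function $\nabla^2B$ is positive and radially decreasing. On a regular level set $\Sigma=\partial A_r$, the divergence theorem and the Hardy--Littlewood inequality thus give the first of the relations
\be
\int_\Sigma|\nabla\tilde U|=-\int_{A_r}\nabla^2\tilde U\le4\pi r^2\,\tilde\nu(r),\qquad
\int_\Sigma\frac1{|\nabla\tilde U|}=\frac{4\pi r^2}{|\partial_rU^*|}.
\ee
The second is the coarea formula. By the Cauchy--Schwarz and isoperimetric inequalities, the product of the two surface integrals is at least $(4\pi r^2)^2$. Hence $|\partial_rU^*|\le\tilde\nu$. The critical levels, together with the level through the origin, have measure zero by Sard's theorem, and $\partial_rU^*=0$ almost everywhere on their preimage. So the bound holds for almost every $r$.

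A second use of the coarea formula gives
\be\label{tal1}
\int_{A_r}|\nabla\tilde U|^2=\int_0^r\dd r'\,|\partial_{r'}U^*|\int_{\partial A_{r'}}|\nabla\tilde U|\le\int_{y<r}\tilde\nu^2 .
\ee
With $k=U^*(r)$, integration by parts gives
\be\label{tal2}
-\int_{A_r}\by\cdot\nabla\tilde U=3\int(\tilde U-k)_+=3\int(U^*-k)_+=\int_{y<r}y\,|\partial_yU^*|\le\int_{y<r}y\,\tilde\nu .
\ee

Integrate \eqref{tal1} and \eqref{tal2} against $-m'(r)$. Since $B'$ is decreasing and $m=O(y^{-4})$, we have $\int\tilde m|\nabla B|^2\le\int mB'^2\le Cb^2$ and $\int m\,yB'\le Cb$. Also $\int m\nu^2\le D$, by \eqref{nu}. Writing $\bV=\nabla\tilde U+\nabla B$ and using the triangle inequality, we obtain
\be
\int\tilde m\,V^2\le\int m\,\nu^2+C\big(b\sqrt D+b^2\big),\qquad
-\int\tilde m\;\by\cdot\nabla\tilde U\le\int m\,y\,\nu+Cb .
\ee
The last three terms of \eqref{dG} are therefore at least $F[-\nu\hat\by]-C(b+b^2+b\sqrt D)$. The field $-\nu\hat\by$ is radial, so \eqref{Vineq} applies:
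\be
D+2\,\partial_\tau\G\ge I-2\mu\xi-C\big(b+b^2+b\sqrt D\big).
\ee
The integral of the error term up to $\tau_2$ is at most $C(N^{2/3}+N^{1/3}\sqrt E)=O(N^{5/6})$. This proves \eqref{goal1}.

Finally, at the two ends we use \eqref{morrey} and $D(\tau_i)\le E=O(N)$:
\begin{align}
\G(\tau_1)&\ge\int m\,\tilde U\ge\mu\,U(\tau_1,0)-O(N^{1/2}),\\
\G(\tau_2)&\le\mu\,\sup\tilde U\le\mu\,U(\tau_2,0)+\mu\sup_y\big(C\sqrt{Ny}-N^{1/3}y^{3/4}\big).
\end{align}
The last supremum is $O(N^{5/6})$. With \eqref{ends} this gives \eqref{goal2} and completes the proof of \eqref{theorem}.

\section{The tails}\label{sec:tails}

We first make contact with perturbation theory. For small $\xi$ we have $\bV_0=\xi V_1\hat\by+O(\xi^2)$, and likewise for $W_0$ and $m$. The linearization of \eqref{EL} is solved by
\be
V_1=\frac{\arctan y-y}{y^2},\qquad W_1=-\frac{\arctan y}{y},\qquad m_1=\frac2{(1+y^2)^2}.
\ee
The remainders in \eqref{Wineq} and \eqref{Fid} are quadratic, so the trial function $\xi V_1$ gives $I$ up to $O(\xi^4)$. It has $W=\xi W_1+\frac12\xi^2V_1^2$, and $\int|\nabla W_1|^2=\int|\nabla(V_1\hat\by)|^2=\pi^2$. The coefficient of $\xi^3$ is
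\be
-\int m_1V_1^2=-8\pi\int_0^{\pi/2}\dd t\,(1-t\cot t)^2\cos^2t=-\frac{\pi^2}2(10-\pi^2).
\ee
Thus
\be
I(\xi)=2\pi^2\Big[\xi^2-\frac{10-\pi^2}4\,\xi^3+O(\xi^4)\Big].
\ee
In \eqref{main} this corresponds to a variance $N\Delta_\zeta^2$ and a third cumulant $\frac34(10-\pi^2)N\Delta_\zeta^4/c_s^2$.

The latter can be checked independently. Integrating \eqref{bisp} over triangles gives, per unit $\ln k_t$, the value $3\Delta_\zeta^4/(4c_s^2)$ times
\begin{multline}
\int_{k_t=1}\dd k_2\,\dd k_3\,\frac{k_1(k_2^2+k_3^2-k_1^2)}{k_2^2k_3^2}\\
=\int_0^1\frac{\dd x}{x^2}\Big[(6-6x+x^2)\ln\frac1{1-x}-3x(2-x)\Big]=10-\pi^2 ,
\end{multline}
where $x=2k_2$. The two calculations agree.

Let us turn to peaks, $\xi>0$. The flow $w=0$ erodes a peak from the sides, at no cost in the first term of \eqref{E}. This suggests the trial function $p=(y^2+\beta^2)^{1/2}$ with $\beta^2=2\xi$, which has $W=0$. Call the corresponding field $\bV_c$. With $y=\beta\sinh t$,
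\be
\int|\nabla\bV_c|^2=4\pi\beta^3\int_0^\infty\dd t\,e^{-2t}\Big(3\cosh t-\frac1{\cosh t}\Big)=2\pi^2\beta^3 ,
\ee
which is an upper bound on $I$.

For a lower bound, notice that $\nabla^2\bV_c=m_c(\by-\bV_c)$, with
\be
m_c=\frac{2\beta^2}{y^2(y^2+\beta^2)}-\frac{\beta^2}{(y^2+\beta^2)^2},\qquad 0<m_c\le\frac2{y^2}.
\ee
So $\bV_c$ minimizes $F$ among radial fields when $m$ is replaced by $m_c$. Repeating \eqref{support} with $m_c$ gives $I\ge\int|\nabla\bV_c|^2-\|m_c\|^2$. Gauss's law yields
\be
\|m_c\|^2=4\pi\beta\int_0^\infty\frac{\dd y}{y^2}\Big[\frac32\arctan y+\frac y{2(1+y^2)}\Big]^2=\pi^2\Big(12\ln2+\frac14\Big)\beta .
\ee
We conclude that for all $\xi>0$,
\be\label{peak}
2\pi^2(2\xi)^{3/2}-\pi^2\Big(12\ln2+\frac14\Big)(2\xi)^{1/2}\;\le\; I(\xi)\;\le\;2\pi^2(2\xi)^{3/2}.
\ee

Voids behave differently, because the flow $w=0$ cannot lift a minimum. For $\xi<0$ the inequality $p^2\ge0$ forces $W_0\ge|\xi|-y^2/2$. Set $y_0^2=2|\xi|/3$ and consider the potential of a uniformly charged ball,
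\be
W_*=|\xi|-\frac{y^2}2\quad(y\le y_0),\qquad W_*=\frac{y_0^3}y\quad(y\ge y_0).
\ee
It is continuously differentiable, and $-\nabla^2W_*$ equals 3 inside the ball and 0 outside. Therefore
\be
I\ge\int|\nabla W_0|^2\ge\int|\nabla W_*|^2+6\int_{y<y_0}(W_0-W_*)\ge\int|\nabla W_*|^2=\frac{24\pi}5y_0^5 .
\ee

Conversely, the trial function $p=(y-y_0)_+(1+2y_0/y)^{1/2}$ has exactly $W=W_*$. In units $y_0=1$, the quantity $y^2|\nabla\bV|^2$ equals $3y^2$ for $y<1$. For $y>1$ it equals
\be
6y^2-3+\frac92\Big(\frac1y-\frac1{y+2}\Big)-2(y^2p)' .
\ee
Since $2y^2p=2y^3-3y+2+O(1/y)$ at infinity, the total integral over $y$ is $\frac92\ln3$. Thus for all $\xi<0$,
\be\label{void}
\frac{24\pi}5\Big(\frac{2|\xi|}3\Big)^{5/2}\;\le\; I(\xi)\;\le\;\frac{24\pi}5\Big(\frac{2|\xi|}3\Big)^{5/2}+18\pi\ln3\,\Big(\frac{2|\xi|}3\Big)^{3/2}.
\ee
Inserting \eqref{peak} and \eqref{void} in \eqref{main} gives \eqref{tails}.

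The order of limits matters: we took $N\to\infty$ first. Consider instead a fixed smooth filter $\varphi\ne0$, of compact support and zero mean. The least action compatible with $\pm\int\dd^3x\,\varphi\,u(0,\bx)\ge A$ then lies between two positive multiples of $A^{3/2}$ at large $A$, for either sign. The lower bound is eq.~\eqref{filter}. For the upper bound, the history
\be
u=\frac{\lambda\,(1-|\bx|)_+^2}{2+\lambda s^2}
\ee
has $w=0$ and $E=\sqrt2\,\pi^2\lambda^{3/2}$. It is Lipschitz with square-integrable second spatial derivatives, so it can be mollified in $\bx$ and cut off at large $s$ with an arbitrarily small change of $E$. It remains to translate and dilate it into a ball where $\varphi$ has the desired sign, and to take $\lambda\propto A$.

In particular, one can make $\delta\zeta$ negative by placing such a peak inside the large window but outside the small one. This costs $O((N|\xi|)^{3/2})$. At finite $N$, the $5/2$ law therefore cannot extend beyond $|\xi|\sim\sqrt N$.

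\section{Conclusions and outlook}\label{sec:concl}

The symmetry of khronon inflation makes it possible to calculate the probability of fluctuations far outside the perturbative regime. At small $c_s$ the exponent for the accumulated curvature perturbation is the function $I(\xi)$. Its expansion reproduces the spectrum and the integrated bispectrum of \cite{CNPS}. Large peaks are more likely than for a Gaussian field, and large voids are less likely. Spherical symmetry, which is usually an assumption in such calculations, is here proved to be optimal at leading order in $N$.

The range in which \eqref{E} describes the full theory is a separate question, for which we only have estimates. The terms dropped from \eqref{SE} have relative size $c_s^2|\xi|$, so the change of $\zeta$ per e-fold should be small. The trial peak has a conical tip, and rounding it within $y<\delta$ costs $O(\xi^2\delta)$. The leading tail thus needs physical momenta only somewhat above $\sqrt\xi\,H/c_s$. These lie below the strong-coupling scale $H/(c_sg)$ if $\xi\ll g^{-2}$. Both conditions leave room for $|\xi|\gg1$ when $c_s$ and $g$ are small.

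We have not computed the one-loop prefactor, nor included the breaking of the symmetry responsible for the tilt. The action \eqref{SE} is positive for any $c_s$, so the same variational problem can be posed at finite speed of sound. We do not know whether the rearrangement argument extends to that case.

\appendix

\section{Properties of the saddle point}\label{app:ode}

The radial form of \eqref{EL} is $p''+2p'/y-2p/y^2=-mp$, with $m=\nabla^2(p^2/2)-3$. Eliminating $p''$ gives
\be\label{malg}
m=\frac{p'^2+2p^2/y^2-3}{1+p^2}.
\ee
For $p=yq$ the equation becomes $(y^4q')'=-y^4mq$, with $q(0)=\kappa$. Picard iteration of its integral form gives a unique regular solution near the origin, even in $y$ and analytic in $(y,\kappa)$.

Define $\chi(p)=\int_0^p\sqrt{1+t^2}\,\dd t$ and $\sigma(p)=p/\sqrt{1+p^2}$. Regarding $\chi$ as a function of $y$, eq.~\eqref{ode} is
\be\label{chi}
(y^2\chi')'=(3y^2+2)\,\sigma,\qquad \frac{\dd\sigma}{\dd\chi}=\frac1{(1+p^2)^2}.
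\ee
Since $\sigma$ is a Lipschitz function of $\chi$, the solution exists for all $y$. For $\kappa>0$ it has $p'>0$. The derivative $\partial_\kappa\chi$ starts as $y$ and obeys the linearized equation, whose coefficient is positive. It is therefore positive and increasing in $y$. For $\kappa=1$ the solution is $p=y$, so $p-y$ has the sign of $\kappa-1$.

To study large $y$, let $d=\chi(p)-\chi(y)$. It satisfies
\be\label{d}
(y^2d')'=(3y^2+2)\,[\sigma(p)-\sigma(y)],
\ee
so $d$ is monotonic, with the sign of $\kappa-1$. For $y\ge1$, $\sigma(p)$ is bounded below by a positive constant. Eq.~\eqref{chi} then gives $\chi\ge cy^2$ and $p\ge c'y$ at large $y$. The right side of \eqref{d} is thus bounded, so $d=O(\ln y)$. This improves the right side to $O(y^{-2}\ln y)$, and hence both $d$ and $y^2d'$ have finite limits.

Now set $h=(p^2-y^2)/2$. Then $h=d+O(y^{-2})$, and
\be
h'=\sigma(p)\,d'+[\sigma(p)-\sigma(y)]\sqrt{1+y^2}=d'+O(y^{-3}).
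\ee
In the variable $t=1/y$, therefore, $h$ and $h_t$ have limits at $t=0$. The equation $\nabla^2h=t^4h_{tt}=m$, with \eqref{malg}, reads
\be\label{ht}
h_{tt}=\frac1{1+(1+2h)t^2}\Big[4h-\frac{2h+2th_t-t^4h_t^2}{1+2ht^2}\Big].
\ee
This is regular at $t=0$, so $h$ is analytic in $(t,\kappa)$ up to and including that point. The condition $W_0\to0$ means $\xi=h|_{t=0}$. We also read off $\mu=-4\pi h_t|_{t=0}$ and $m=2\xi/y^4+O(y^{-5})$.

Since $\partial_\kappa h=\sigma\,\partial_\kappa\chi$, we have $\dd\xi/\dd\kappa=\lim_{y\to\infty}\partial_\kappa\chi>0$. Also $\xi=0$ at $\kappa=1$. As $\kappa\to0$, $p\to0$ locally uniformly, and $\xi\le d(y)\to-\chi(y)$ for any fixed $y$. Thus $\xi\to-\infty$. As $\kappa\to\infty$ at fixed $Y=\kappa y$, $\chi$ tends to the solution of $\partial_Y(Y^2\partial_Y\chi)=2\sigma$ that starts as $Y$. This solution grows at least logarithmically, and $\xi\ge d(Y/\kappa)$, so $\xi\to+\infty$. This proves (a).

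For the sign of $m$, set $G=(1+p^2)^2m$. Differentiating \eqref{malg} and substituting $p''$ gives
\be
G'=-\frac4y(1+p^2)\Big(p'-\frac py\Big)^2\le0,\qquad G(0)=3(\kappa^2-1),\qquad G(\infty)=2\xi .
\ee
If $\xi\le0$, then $\kappa\le1$ and $G\le0$, which is (b). If $\xi>0$, then $G\ge2\xi>0$. Since $p$ is increasing, $m$ is then positive and decreasing.

It remains to show $y^2m<2$ for $\xi>0$. By \eqref{malg} this is equivalent to $y^2p'^2<2+3y^2$. Integrating \eqref{chi}, and using that $\sigma$ increases, we get
\be
yp'\le(y^2+2)\,\frac p{1+p^2}.
\ee
For $y\le1$ we use $p/(1+p^2)\le1/2$, which gives $y^2p'^2\le1+y^2+y^4/4$. For $y\ge1$ we use $p\ge y$, which gives $y^2p'^2\le y^2(y^2+2)^2/(1+y^2)^2\le y^2+2$. Both are smaller than $2+3y^2$, and (c) follows.

\section{Smoothing of the late-time field}\label{app:window}

In this Appendix norms and integrals refer to $\bx$. Let $\varphi$ be smooth with compact support, let $\varphi_R=R^{-3}\varphi(\bx/R)$, and fix $0<\epsilon\le1$. The H\"older inequality and the Sobolev inequality $\|f\|_6\le C\|\nabla f\|_2$ give
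\be
\Big|\int\varphi_R\,w\Big|\le CR^{-1/2}\|\nabla w\|_2,\qquad
\int|\varphi_R|\,|\nabla u|^2\le CR^{-1}\|\nabla^2u\|_2^2 .
\ee
Integrating $\partial_su=w-\frac s2|\nabla u|^2$ in time, we find for $s\le\epsilon R$
\be
\Big|\int\varphi_R\,[u(s,\bx)-u(0,\bx)]\Big|\le C\big(\sqrt{\epsilon E}+\epsilon E\big).
\ee
In the unit interval $\ln(\epsilon R)-1\le\tau\le\ln(\epsilon R)$ there is a time $\tau_R$ with $D(\tau_R)\le E$. At that time, by \eqref{morrey}, $u$ varies by at most $C\sqrt{E/\epsilon}$ over the support of $\varphi_R$. Hence
\be\label{window}
\Big|\int\varphi_R\,u(0,\bx)-U(\tau_R,0)\int\varphi\,\Big|\le C\big(\epsilon E+\sqrt{E/\epsilon}\big),
\ee
with $C$ independent of $R$ and $\epsilon$.

If $E=O(N)$, we apply this to $\varphi=\omega$ with $\epsilon=N^{-1/3}$, once for $R=1$ and once for $R=e^N$. This gives \eqref{ends}. If instead $\int\varphi=0$, the choice $\epsilon=(1+E)^{-1/3}$ gives
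\be\label{filter}
\Big|\int\varphi\,u(0,\bx)\Big|\le C\big(E^{1/2}+E^{2/3}\big).
\ee

\end{document}
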